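\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pf}{\noindent{\bf Proof.}\ \ }
\newcommand{\eop}{\hfill$\Box$\medskip}


\begin{document}
\title{\bf Exit of stable processes and uniqueness of bounded solutions in non-Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Let $0<\alpha<2$, $d\ge2$, and let $D\subset\R^d$ be a bounded domain whose boundary is locally the graph of a continuous function. Bounded solutions of
$$
\left\{\begin{array}{l}\Delta^{\alpha/2}u=0\ \ {\rm in}\ D,\\
u=g\ \ {\rm on}\ D^c\end{array}\right.
$$
are unique exactly when the isotropic $\alpha$-stable process leaves $D$ by a jump. This is known to hold for Lipschitz graphs. We prove it for graphs of class $H^{\alpha/2}$ or $C^{\alpha/2}$, and we construct H\"older domains for which it fails. The Sobolev exponent $\alpha/2$ is optimal if $d\ge3$ or $\alpha\le1$. The proofs use an orthogonality property of hitting distributions and a binary search that corrects its own errors.

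\section{Introduction and Main Result}

Let $d\ge2$ and $0<\alpha<2$. Given a bounded domain $D\subset\R^d$ and a bounded Borel function $g$ on $D^c$, we look for bounded solutions of the complement value problem
\begin{equation}\label{P}
\left\{\begin{array}{l}\Delta^{\alpha/2}u=0\ \ {\rm in}\ D,\\
u=g\ \ {\rm on}\ D^c.\end{array}\right.
\end{equation}
Here
$$
\Delta^{\alpha/2}\phi(x)={\rm p.v.}\int_{\R^d}(\phi(y)-\phi(x))J(x-y)\,dy,\qquad J(z)=\mathcal{A}|z|^{-d-\alpha},
$$
and $\mathcal{A}>0$ is chosen so that the symbol is $-|\xi|^\alpha$. Since $g$ is only measurable, no continuity up to $\partial D$ is required of $u$.

Problem (\ref{P}) has been treated by Hilbert space methods by Felsinger, Kassmann and Voigt \cite{FKV}, and by probabilistic potential theory by Bogdan \cite{B} and Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}. Recent work on rough domains includes the capacitary estimates of Kim, Lee and Weidner \cite{KLW} and the $L^2$ theory in Lipschitz domains of Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR}.

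A basic question is whether $\partial D$ has harmonic measure zero, that is, whether the stable process misses $\partial D$ when it first leaves $D$. If $\partial D$ has Lebesgue measure zero, this decides both the uniqueness of bounded solutions and their representation by the Poisson kernel. Bogdan \cite{B} gave a positive answer for Lipschitz domains; see Millar \cite{M} and Sztonyk \cite{Sz} for other L\'evy processes. Wu \cite{Wu} obtained conditions on volumes and capacities under which a part of the boundary has zero, or positive, harmonic measure. In particular, it suffices that the volume density condition
\begin{equation}\label{VDC}
|D^c\cap B(z,r)|\ge cr^d,\qquad z\in\partial D,\ 0<r<1,
\end{equation}
holds. This condition is assumed, for example, in the trace theorem of Bogdan, Grzywny, Pietruska-Pa{\l}uba and Rutkowski \cite{BGPR}.

We consider domains bounded by continuous graphs, for which (\ref{VDC}) may fail. These domains have no slits, and they are well behaved for the variational problem: by Fiscella, Servadei and Valdinoci \cite{FSV}, functions in $H^{\alpha/2}(\R^d)$ that vanish a.e.\ off $D$ are limits of test functions on $D$. To our knowledge, it has remained open whether the boundary of such a domain, or of a H\"older domain, can carry harmonic measure. We show that it can, and that $\alpha/2$ derivatives are enough to prevent this.

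Let $((X_t)_{t\ge0},(P_x)_{x\in\R^d})$ be the L\'evy process generated by $\Delta^{\alpha/2}$, and put $\tau=\inf\{t\ge0:X_t\notin D\}$. The Poisson kernel of $D$ is
$$
P_D(x,z)=E_x\int_0^\tau J(X_t-z)\,dt,\qquad x\in D,\ z\in D^c.
$$
Denote by $H^s=W^{s,2}$ the Sobolev spaces and by $C^\gamma$ the H\"older spaces. If $\mathcal{X}$ is a space of functions on $\R^{d-1}$, we say that $D$ is {\it of class} $\mathcal{X}$ if the following holds for each $z\in\partial D$. After a rigid motion taking $z$ to $0$, there are $R>0$ and a {\it continuous}, compactly supported $f\in\mathcal{X}$ such that
\begin{equation}\label{chart}
D\cap B(0,R)=\{x=(x',x_d)\in B(0,R):x_d<f(x')\}.
\end{equation}

\begin{thm}\label{main}
Let $d\ge2$ and $0<\alpha<2$.

\noindent (1) If $D$ is of class $H^{\alpha/2}$ or of class $C^{\alpha/2}$, then $P_x(X_\tau\in\partial D)=0$ for all $x\in D$. For every bounded Borel $g$, problem (\ref{P}) has exactly one bounded solution, and
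\begin{equation}\label{rep}
u(x)=E_x[g(X_\tau)]=\int_{D^c}P_D(x,z)g(z)\,dz,\qquad x\in D.
\end{equation}

\noindent (2) For every $0<s<\frac12\min\{\alpha,d-1\}$ there are $\gamma>0$ and a bounded domain $D$ of class $C^\gamma\cap H^s$ such that $P_x(X_\tau\in\partial D)>0$ for all $x\in D$. In this domain $\int_{D^c}P_D(x,z)\,dz<1$, and (\ref{P}) with $g=0$ has a bounded solution that is strictly positive in $D$.
\end{thm}

By a bounded solution of (\ref{P}) we mean a bounded Borel function $u$ on $\R^d$ that is continuous in $D$, equals $g$ on $D^c$, and satisfies
\begin{equation}\label{weak}
\int_{\R^d}u\,\Delta^{\alpha/2}\phi\,dx=0,\qquad \phi\in C_c^\infty(D).
\end{equation}
When $\alpha\le d-1$, the two parts of the theorem meet.

\begin{cor}
Suppose that $d\ge3$ or $\alpha\le1$, and let $s>0$. Bounded solutions of (\ref{P}) are unique in every bounded domain of class $H^s$ if and only if $s\ge\alpha/2$.
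\end{cor}

For all $d\ge2$ and $\alpha$, the theorem also shows that the critical H\"older exponent for uniqueness lies in $(0,\alpha/2]$. We do not determine its value, nor do we settle the Sobolev range $1/2\le s<\alpha/2$ when $d=2$ and $\alpha>1$. Part (2) further shows that (\ref{VDC}) cannot be replaced by H\"older regularity of the boundary in the Douglas formula of \cite{BGPR}. Indeed, the increments of $g=1$ vanish, whereas its Poisson extension is not constant.

Section 2 collects the lemmas, and Section 3 proves the theorem. Part (1) rests on Lemma \ref{levels}, which treats all level sets of a function at once. Comparing the energies associated with nearby sets is in the spirit of Savar\'e's translation method \cite{Sa}. For part (2) we build a comb over a Cantor set whose harmonic measure is carried mostly by the tips of its teeth. The heights of the teeth come from a binary search with backtracking (Lemma \ref{search}). Searches that tolerate wrong answers go back to Horstein \cite{H}; for backtracking, see Feige, Raghavan, Peleg and Upfal \cite{FRPU}.

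\section{Some Lemmas}

The letters $c$ and $C$ stand for positive constants that may differ between occurrences, and $|A|$ is the Lebesgue measure of $A$. For a closed set $K$, put $T_K=\inf\{t\ge0:X_t\in K\}$ and
$$
\omega_K^x(A)=P_x(T_K<\infty,\ X_{T_K}\in A).
$$
Events and expectations involving $X_T$ are always restricted to $\{T<\infty\}$. We recall some classical facts.

The process is transient, with potential kernel $G(x)=\kappa|x|^{\alpha-d}$. We write $G\mu=G*\mu$. For $\phi\in C_c^\infty(\R^d)$ and any stopping time $T$, Dynkin's formula reads
\begin{equation}\label{Dynkin}
E_x[\phi(X_T)]=\phi(x)+E_x\int_0^T\Delta^{\alpha/2}\phi(X_t)\,dt.
\end{equation}
For Borel $A\subset K$, the Ikeda--Watanabe formula \cite{IW} gives
\begin{equation}\label{IW}
P_x(T_K>0,\ X_{T_K-}\ne X_{T_K}\in A)=E_x\int_0^{T_K}\!\!\int_AJ(X_t-z)\,dz\,dt.
\end{equation}
In particular, $X$ does not enter $K$ by jumping onto a given Lebesgue null set.

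Sets of Hausdorff dimension less than $d-\alpha$ are polar, and so is the set of irregular points of a compact set $K$ (see \cite{L}). If a finite measure $\pi$ on $K$ has a bounded potential, then it charges no polar set, and Hunt's switching identity \cite[Chapter VI]{BG} yields
\begin{equation}\label{bal}
G\pi(x)=\int G\pi\,d\omega_K^x,\qquad x\in\R^d.
\end{equation}

Let $m$ be Lebesgue measure restricted to a ball, and put $\mu_K=\int\omega_K^x\,m(dx)$ for compact $K$. Write
$$
\|\mu\|^2=\int G\mu\,d\mu,\qquad \cE(\phi)=\frac12\iint(\phi(x)-\phi(y))^2J(x-y)\,dx\,dy.
$$
In the extended Dirichlet space of $\cE$, the potential $G\mu_K$ is the projection of $Gm$ onto the orthogonal complement of the functions vanishing quasi-everywhere on $K$ (see \cite[Sections 2.2 and 4.3]{FOT}). For $K'\subset K$ these complements are nested. Hence
\begin{equation}\label{orth}
\|\mu_K\|\le\|m\|<\infty,\qquad \|\mu_K-\mu_{K'}\|^2=\|\mu_K\|^2-\|\mu_{K'}\|^2.
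\end{equation}
The Cauchy--Schwarz inequality in that space gives
\begin{equation}\label{CS}
\Big|\int\phi\,d(\mu_K-\mu_{K'})\Big|\le\|\mu_K-\mu_{K'}\|\,\cE(\phi)^{1/2},\qquad \phi\in C_c(\R^d)\cap H^{\alpha/2}.
\end{equation}

Finally, fix $\phi_0\in C_c^\infty(B(0,2))$ with $0\le\phi_0\le1$ and $\phi_0=1$ on $B(0,1)$, and put $\phi_{z,r}(y)=\phi_0((y-z)/r)$. By scaling,
\begin{equation}\label{bump}
|\Delta^{\alpha/2}\phi_{z,r}(y)|\le Cr^d(r+|y-z|)^{-d-\alpha}.
\end{equation}
As in \cite{B,BKK}, these functions will be used to bound the harmonic measure of balls.

\begin{lem}\label{uniq}
Let $D$ be a bounded domain with $|\partial D|=0$, and put $v(x)=1_D(x)P_x(X_\tau\in\partial D)$. Then $v$ is a bounded solution of (\ref{P}) with $g=0$, and
$$
\int_{D^c}P_D(x,z)\,dz=1-v(x),\qquad x\in D.
$$
Either $v>0$ in $D$ or $v\equiv0$. In the second case, (\ref{rep}) gives the unique bounded solution of (\ref{P}) for every bounded Borel $g$.
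\end{lem}

\pf By \cite[Theorem 3.9]{BB}, a bounded Borel function $u$ is continuous in $D$ and satisfies (\ref{weak}) if and only if
\begin{equation}\label{mean}
u(x)=E_x[u(X_{T_{U^c}})]\quad\mbox{for all open }U\mbox{ with }x\in U\subset\overline U\subset D.
\end{equation}
By the strong Markov property, $E_x[g(X_\tau)]$ is therefore a solution. For $g=1_{\partial D}$ it differs from $v$ only on the null set $\partial D$, so $v$ is a solution with $g=0$. The exit law of a ball has a strictly positive density outside the ball. Thus, by (\ref{mean}) and continuity, $v\equiv0$ as soon as $v$ vanishes at one point of $D$. By (\ref{IW}), the law of $X_\tau$ has density $P_D(x,\cdot)$ off $\overline D$. This proves the formula for the total mass, and it proves the second equality in (\ref{rep}) when $v\equiv0$.

Suppose that $v\equiv0$ and that $u$ is a bounded solution with $g=0$. Let $\tau_j$ be the exit time from $\{y\in D:{\rm dist}(y,D^c)>1/j\}$. By quasi-left continuity, $\tau_j\uparrow\tau$ and $X_{\tau_j}\to X_\tau$ almost surely. Since $X_\tau\notin\overline D$, we have $u(X_{\tau_j})=0$ for large $j$. Now (\ref{mean}) and bounded convergence give $u=0$.\eop

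The next lemma is an almost everywhere counterpart of the volume criterion in \cite{Wu}.

\begin{lem}\label{density}
Let $K$ be compact and let $A\subset K$ be a Borel set with $|A|=0$. Then
$$
\lim_{r\to0}r^{-d}|K\cap B(z,r)|=0\quad\mbox{for }\mu_K\mbox{-a.e. }z\in A.
$$
\end{lem}

\pf Write $\mu=\mu_K$, $B=B(z,r)$ and
$$
\Lambda=\int m(dx)\,E_x\int_0^{T_K}(r+|X_t-z|)^{-d-\alpha}dt.
$$
Formulas (\ref{Dynkin}) and (\ref{bump}) give the first of the following inequalities, and (\ref{IW}) gives the second:
$$
\mu(B)\le Cr^d(1+\Lambda),\qquad \mu(B\setminus A)\ge\mathcal{A}\Lambda|K\cap B|.
$$
By the Besicovitch differentiation theorem, for $\mu$-a.e.\ $z\in A$ both $r^d/\mu(B)$ and $\mu(B\setminus A)/\mu(B)$ tend to $0$ with $r$. For such $z$ and small $r$ we get $\mu(B)\le 2Cr^d\Lambda$. Therefore $r^{-d}|K\cap B|\le C\mu(B\setminus A)/\mu(B)\to0$.\eop

We also need a known fact on approximate maxima, whose short proof we include.

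\begin{lem}\label{maxima}
For $\rho\in C(\R^d)$, the Borel set
$$
Z=\Big\{z:\ \lim_{r\to0}r^{-d}\,|\{y\in B(z,r):\rho(y)\ge\rho(z)\}|=0\Big\}
$$
has Lebesgue measure zero.
\end{lem}

\pf Let $Z_j$ be the set of $z$ such that $|\{y\in B(z,r):\rho(y)\ge\rho(z)\}|\le2^{-d-2}|B(z,r)|$ for all $r<1/j$. If $|Z|>0$, then $|Z_j|>0$ for some $j$. Choose a ball $B$ of radius less than $1/(2j)$ such that $A=Z_j\cap B$ satisfies $|A|>|B|/2$. For $z\in A$ we have $|\{y\in B:\rho(y)\ge\rho(z)\}|\le|B|/4$. By symmetry,
$$
|A|^2\le2\int_A|\{y\in A:\rho(y)\ge\rho(z)\}|\,dz\le|A||B|/2,
$$
which is a contradiction.\eop

\begin{lem}\label{levels}
Let $\rho\in C_c(\R^d)$ belong to $H^{\alpha/2}$ or to $C^{\alpha/2}$. For $t>0$ put $K_t=\{\rho\ge t\}$ and $\mu_t=\mu_{K_t}$. Then $\mu_t(\{\rho=t\})=0$ for a.e.\ $t>0$.
\end{lem}

\pf By (\ref{orth}), the function $t\mapsto\|\mu_t\|^2$ is non-increasing. It vanishes for large $t$. So for every $\delta>0$,
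\begin{equation}\label{incr}
\int_0^\infty\|\mu_t-\mu_{t+\delta}\|^2dt=\int_0^\delta\|\mu_t\|^2dt\le\delta\|m\|^2.
\end{equation}
Moreover, $t\mapsto\mu_t$ is continuous in the norm $\|\cdot\|$ off a countable set, so it is a Borel kernel by (\ref{CS}). Let $\sigma_t$ be the restriction of $\mu_t$ to $\{\rho=t\}$, and let $\nu=\int_0^\infty\sigma_t\,dt$. We must show that the finite measure $\nu$ is zero.

If $0\le\psi\in C_c(\R^d)\cap H^{\alpha/2}$ vanishes on $K_{t+\delta}$, then (\ref{CS}) gives
\begin{equation}\label{test}
\int\psi\,d\sigma_t\le\int\psi\,d(\mu_t-\mu_{t+\delta})\le\|\mu_t-\mu_{t+\delta}\|\,\cE(\psi)^{1/2}.
\end{equation}
Fix $\theta\in C_c^\infty((-2/3,2/3))$ with $0\le\theta\le1$ and $\theta=1$ on $[-1/3,1/3]$. Since $\theta,\theta'\in L^2(\R)$,
\begin{equation}\label{theta}
\int_\R\Big|\theta\Big(\frac{a-t}\delta\Big)-\theta\Big(\frac{b-t}\delta\Big)\Big|^2dt\le\frac C\delta\min\{|a-b|^2,\delta^2\},\qquad a,b\in\R.
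\end{equation}

\noindent (1)\ \ Suppose that $\rho\in H^{\alpha/2}$. For $t>\delta$ we may take $\psi=\theta((\rho-t)/\delta)$ in (\ref{test}). Integrate in $t$ and apply the Cauchy--Schwarz inequality, (\ref{incr}) and (\ref{theta}). We obtain
$$
\Big(\int_\delta^\infty\sigma_t(\R^d)\,dt\Big)^2\le C\iint\min\{|\rho(x)-\rho(y)|^2,\delta^2\}J(x-y)\,dx\,dy.
$$
As $\delta\to0$, the right side tends to $0$ by dominated convergence. Hence $\nu=0$.

\medskip
\noindent (2)\ \ Suppose that $|\rho(x)-\rho(y)|\le L|x-y|^{\alpha/2}$ with $L>0$. For $r>0$ put $\delta=3Lr^{\alpha/2}$, and let $\rho_r$ be a mollification of $\rho$ at radius $r$. Then $|\rho_r-\rho|\le\delta/3$ and $|\nabla\rho_r|\le C\delta/r$. The smooth function $\eta_t=\theta((\rho_r-t)/\delta)$ equals $1$ on $\{\rho=t\}$ and vanishes on $K_{t+\delta}$. We have $\int\eta_t(y)^2dt\le2\delta$ and, by (\ref{theta}),
$$
\int(\eta_t(x)-\eta_t(y))^2dt\le C\delta\min\{|x-y|^2/r^2,1\}.
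$$
Let $0\le\phi\in C_c^\infty(\R^d)$. From
$$
((\phi\eta_t)(x)-(\phi\eta_t)(y))^2\le2\phi(x)^2(\eta_t(x)-\eta_t(y))^2+2\eta_t(y)^2(\phi(x)-\phi(y))^2
$$
we get $\int\cE(\phi\eta_t)\,dt\le C\delta(r^{-\alpha}\|\phi\|_{L^2}^2+\cE(\phi))$. Taking $\psi=\phi\eta_t$ in (\ref{test}) and using (\ref{incr}), we find
$$
\Big(\int\phi\,d\nu\Big)^2\le C\delta^2\big(r^{-\alpha}\|\phi\|_{L^2}^2+\cE(\phi)\big).
$$
Since $\delta^2r^{-\alpha}=9L^2$, letting $r\to0$ gives $\int\phi\,d\nu\le C\|\phi\|_{L^2}$. Thus $\nu$ is absolutely continuous.

On the other hand, $|\{\rho=t\}|=0$ for all but countably many $t$. For these $t$, Lemma \ref{density} shows that $\sigma_t$ is carried by the set $Z$ of Lemma \ref{maxima}. So $\nu$ is carried by a Lebesgue null set, and $\nu=0$.\eop

The remaining lemmas serve the counterexample. We call a compact set $K$ {\it $C_0$-thick} if, for all $z\in K$ and $0<r\le1$, there is a probability measure $\pi$ on $K\cap B(z,r)$ with $G\pi\le C_0r^{\alpha-d}$ on $\R^d$. This is a capacity density condition.

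\begin{lem}\label{thick}
Let $K$ be $C_0$-thick, $z\in K$ and $0<r\le1$. There are $c_1,C_1>0$, depending only on $d$, $\alpha$ and $C_0$, with the following properties.

\noindent (1) If $|x-z|\le r/8$, then $\omega_K^x(B(z,r))\ge c_1$.

\noindent (2) If $L\ge1$ and $|x-z|\ge2Lr$, then $\omega_K^x(B(z,Lr))\le C_1L^d\,\omega_K^x(B(z,r))$.
\end{lem}

\pf (1) Take the measure $\pi$ corresponding to $B(z,r/8)$. Outside $B(z,r)$ we have $G\pi\le\kappa(r/2)^{\alpha-d}$. By (\ref{bal}),
$$
\kappa(r/4)^{\alpha-d}\le G\pi(x)\le C_0(r/8)^{\alpha-d}\omega_K^x(B(z,r))+\kappa(r/2)^{\alpha-d}.
$$
The claim follows because $\alpha<d$.

(2) Let $B'=\overline{B(z,r/8)}$, $T=T_{K\cup B'}$, $\phi=\phi_{z,Lr}$ and $\psi=\phi_{z,r/16}$. Then $\phi(x)=\psi(x)=0$, and $\psi$ is supported in $B'$. For $y\notin B'$,
$$
\Delta^{\alpha/2}\psi(y)=\int\psi(y')J(y-y')\,dy'\ge cr^d(r+|y-z|)^{-d-\alpha}.
$$
By (\ref{bump}), $\Delta^{\alpha/2}\phi\le CL^d\Delta^{\alpha/2}\psi$ off $B'$. If $X_{T_K}\in B(z,Lr)$, then also $X_T\in B(z,Lr)$. Hence (\ref{Dynkin}) gives
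$$
\omega_K^x(B(z,Lr))\le E_x[\phi(X_T)]\le CL^dE_x[\psi(X_T)]\le CL^dP_x(X_T\in B').
$$
By (1) and the strong Markov property, $c_1P_x(X_T\in B')\le\omega_K^x(B(z,r))$.\eop

We now describe the search. A sequence $(i_k)_{k\ge1}$ of {\it types} $i_k\in\{0,1,2\}$ generates the numbers $b_0=\ell_0=1$ and
$$
b_k=b_{k-1}-\frac{i_k\ell_{k-1}}2,\qquad
\ell_k=\left\{\begin{array}{ll}\ell_{k-1}/2,& i_k\in\{0,1\},\\ 2\ell_{k-1},& i_k=2.\end{array}\right.
$$
One should think of $(b_k-\ell_k,b_k]$ as the interval being searched. Type $0$ selects its upper half and type $1$ its lower half. Type $2$ abandons it for the interval of double length just below it.

Types $0$ and $1$ are {\it allowed} at every step. Type $2$ is allowed at step $k$ if and only if $2\ell_{k-1}\le2^{-k/2}$. The sequence is {\it admissible} if each $i_k$ is allowed at step $k$. For an admissible sequence, induction gives
$$
b_k,\ell_k\in2^{-k}\mathbb{Z},\qquad 0\le b_{k-1}-b_k\le\ell_k\le2^{-k/2}.
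$$
So $b_k$ decreases to a limit $b_\infty$, and
\begin{equation}\label{tail}
0\le b_k-b_\infty\le4\cdot2^{-(k+1)/2},\qquad k\ge0.
\end{equation}
Given a target $0<h\le b_\infty$, let $i_k^*$ be the largest type $i$ that is allowed at step $k$ and satisfies $b_{k-1}-i\ell_{k-1}/2\ge h$. Since $b_k\ge h$, we have $i_k\le i_k^*$. We call step $k$ an {\it error} if $i_k<i_k^*$. Let $e_k$ be the number of errors among the first $k$ steps.

\begin{lem}\label{search}
Let $(i_k)$ be admissible and $0<h\le b_\infty$. If $e_k\le k/4$ for all $k\ge1$, then $h=b_\infty$.
\end{lem}

\pf Put
$$
v_k=\frac{b_k-h}{\ell_k}\ge0,\qquad w_k=\lfloor\log_2(1+v_k)\rfloor,\qquad \Phi_k=4^{w_k}\ell_k.
$$
We prove by induction that $\Phi_k\le2^{2e_k-k}$, which implies $\Phi_k\le2^{-k/2}$. Since $v_0<1$, we have $\Phi_0=1$.

If step $k$ is an error, then $i_k\le1$. So $\ell_k=\ell_{k-1}/2$ and $v_k\le2v_{k-1}$. Hence $w_k\le w_{k-1}+1$ and $\Phi_k\le2\Phi_{k-1}$.

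If step $k$ is not an error and $v_{k-1}<1$, then $i_k=\lfloor2v_{k-1}\rfloor$ and $v_k=2v_{k-1}-i_k<1$. Hence $w_k=w_{k-1}=0$ and $\Phi_k=\Phi_{k-1}/2$.

If step $k$ is not an error and $v_{k-1}\ge1$, then $w_{k-1}\ge1$. The induction hypothesis gives $2\ell_{k-1}\le\Phi_{k-1}/2\le2^{-k/2}$. Thus type $2$ is allowed, and $i_k=2$. Now $1+v_k=(1+v_{k-1})/2$, so $w_k=w_{k-1}-1$ and again $\Phi_k=\Phi_{k-1}/2$.

This completes the induction. Finally, $b_k-h\le2^{w_k+1}\ell_k\le2\Phi_k\to0$.\eop

\section{Proof of Theorem \ref{main}}

The graph of a continuous function is a Lebesgue null set. By Lemma \ref{uniq}, it therefore suffices to prove that $P_x(X_\tau\in\partial D)=0$ for all $x\in D$ in part (1), and that $P_x(X_\tau\in\partial D)>0$ for some $x\in D$ in part (2).

\subsection{Uniqueness in domains of class $H^{\alpha/2}$ or $C^{\alpha/2}$}\label{s1}

Suppose that $P_{x_0}(X_\tau\in\partial D)>0$ for some $x_0\in D$. By compactness of $\partial D$ and invariance under rigid motions, we may assume that (\ref{chart}) holds and that $P_{x_0}(X_\tau\in\partial D\cap V)>0$, where $V=B(0,R)$.

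By (\ref{IW}), on this event the path is almost surely continuous at time $\tau$. So there is a rational $q\in(0,\tau)$ such that the path stays in $V$ during $[q,\tau]$. Put
$$
p(x)=P_x(X_\tau\in\partial D,\ X_a\in V\mbox{ for all }0\le a\le\tau),\qquad x\in D\cap V.
$$
The Markov property at rational times and the absolute continuity of the law of $X_q$ show that $\int_{D\cap V}p(x)\,dx>0$.

Let $m$ be Lebesgue measure on $B(0,R+1)$. Choose $\chi\in C_c^\infty(\R^d)$ equal to $1$ on this ball, and put
$$
\rho(x)=\chi(x)(x_d-f(x')).
$$
Then $\rho\in C_c(\R^d)$, and $\rho$ belongs to $H^{\alpha/2}$ or $C^{\alpha/2}$ according as $f$ does.

Let $0<t<1$. Take a path from the event defining $p(x)$ and translate it by $(0,\dots,0,t)$. Up to time $\tau$ the translated path stays in $B(0,R+1)$. Along it, $\rho<t$ before time $\tau$ and $\rho=t$ at time $\tau$. By translation invariance,
$$
\mu_t(\{\rho=t\})\ge\int_{D\cap V}p(x)\,dx>0,\qquad 0<t<1.
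$$
This contradicts Lemma \ref{levels} and proves part (1).

\subsection{Construction of a comb}

Put $n=d-1$ and write points of $\R^d$ as $(y,h)$ with $y\in\R^n$. Given $s$ as in part (2), fix $\beta$ with
$$
\max\{2s,\alpha-1\}<\beta<\min\{\alpha,n\}.
$$
For a sufficiently large even integer $N$, there are sets of {\it digits}
$$
\emptyset\ne A_0\subsetneq A_1\subsetneq A_2\subset\{0,2,4,\dots,N-2\}^n,\qquad \#A_0>N^{n-\alpha},\quad \#A_2\le N^{n-\beta}.
$$
We fix $N$ and these sets. The construction depends on one more integer $M\ge2$, which will be chosen last.

To a word $a=(a_1,\dots,a_j)\in A_2^j$ we attach the cube
$$
I(a)=\sum_{l=1}^ja_lN^{-l}+[0,N^{-j}]^n.
$$
As the digits have even coordinates, distinct words of length $j$ give cubes at distance at least $N^{-j}$. An infinite word codes the point $\sum_la_lN^{-l}$, and this coding is injective.

Cut an infinite word into consecutive blocks of $M$ digits. Let $i_k$ be the least $i$ such that all digits of the $k$-th block lie in $A_i$. Let $S\subset[0,1]^n$ be the compact set of points for which $(i_k)$ is admissible, and define $F(y)=b_\infty$ for $y\in S$. Note that $F\le1$.

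Define $\gamma\in(0,1)$ by $N^{M\gamma}=\sqrt2$. If the codes of $y,y'\in S$ first differ in block $k+1$, then $|y-y'|\ge N^{-(k+1)M}$, and the two points have the same $b_k$. So (\ref{tail}) gives
\begin{equation}\label{Holder}
|F(y)-F(y')|\le4|y-y'|^\gamma,\qquad y,y'\in S.
\end{equation}
The comb $K$ and the graph $\Gamma$ containing its tips are defined by
$$
K_+=\{(y,h):y\in S,\ 0<h\le F(y)\},\qquad K=\overline{K_+},\qquad \Gamma=\{(y,F(y)):y\in S\}.
$$
We have $K\setminus K_+\subset S\times\{0\}$. The set $S\times\{0\}$ is polar, since its dimension is at most $n-\beta<d-\alpha$.

Let $a$ be a word of length $j\ge0$ with $S\cap I(a)\ne\emptyset$. Denote by $S_0(a)$ the set of points whose code is $a$ followed by digits of $A_0$ only. Such a continuation gives an unfinished block its least possible type, and it gives all later blocks type $0$. Hence $S_0(a)\subset S$, and on $S_0(a)$ the function $F$ takes the constant value
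$$
b(a):=\max_{S\cap I(a)}F\ \in\ 2^{-\lceil j/M\rceil}\mathbb{Z}\ \subset\ N^{-j}\mathbb{Z}.
$$
A {\it cell} of level $j$ is a set $Q=I(a)\times H$ that meets $K_+$, where $a$ has length $j$ and $H=(lN^{-j},(l+1)N^{-j}]$ for an integer $l\ge0$. Because $b(a)\in N^{-j}\mathbb{Z}$, such a product meets $K_+$ if and only if $H\subset(0,b(a)]$. Thus every cell satisfies
\begin{equation}\label{full}
S_0(a)\times H\subset Q\cap K_+.
\end{equation}

We claim that $K$ is $C_0$-thick {\it with $C_0$ independent of $M$}. For a cell $Q$ of level $j$, let $\pi_Q$ be the law of a point of $S_0(a)\times H$ whose remaining digits and whose height are independent and uniformly distributed. Put $\lambda=1+\log_N\#A_0$, so that $\lambda>d-\alpha$. For $l\ge j$, any ball of radius $N^{-l}$ has $\pi_Q$-measure at most $CN^{\lambda(j-l)}$. Therefore
$$
G\pi_Q\le C\sum_{l\ge j}N^{l(d-\alpha)}N^{\lambda(j-l)}\le CN^{j(d-\alpha)},
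$$
with $C$ independent of $M$. Given $z\in K$ and $0<r\le1$, choose a point of $K_+\cap B(z,r/2)$. Let $Q$ be the cell containing it whose level $j$ is the least with $\sqrt dN^{-j}<r/2$. Then $\pi_Q$ is carried by $K\cap B(z,r)$, and $N^{-j}\ge r/(2N\sqrt d)$. This proves the claim.

\subsection{Harmonic measure of the tips}

Let $x_0=(0,\dots,0,4d)$ and $\omega=\omega_K^{x_0}$. By (\ref{bal}), $\omega(K)>0$. The measure $\mathbf{P}=\omega/\omega(K)$ is a probability measure on $K_+$. Let $\mathcal{G}_j$ be the $\sigma$-field on $K_+$ generated by the cells of level $j$.

We first show that there is $p\in(0,1)$, independent of $M$, such that
\begin{equation}\label{child}
\mathbf{P}(Q')\ge p\,\mathbf{P}(Q)
\end{equation}
whenever $Q'\subset Q$ are cells of levels $j+1$ and $j$. Write $Q'=I(a')\times H'$. Let $z=(y,h)$, where $y\in S_0(a')$ and $h$ is the midpoint of $H'$. Then $z\in K$ by (\ref{full}). Put $r=N^{-j-1}/2$ and $L=3N\sqrt d$. The separation of the cubes gives $K\cap B(z,r)\subset Q'$. Also $Q\subset B(z,Lr)$ and $2Lr\le3\sqrt d\le|x_0-z|$. So (\ref{child}) follows from Lemma \ref{thick} (2).

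Each point $(y,h)\in K_+$ determines an admissible sequence and a target $0<h\le b_\infty$. Thus $i_k$, $i_k^*$ and $e_k$ are random variables on $K_+$. The numbers $b_{k-1}-i\ell_{k-1}/2$ and the types allowed at step $k$ depend only on the first $k-1$ blocks. These numbers lie in $2^{-k}\mathbb{Z}$, which is contained in $N^{-j}\mathbb{Z}$ for $j\ge k$. Hence $i_k^*$ is $\mathcal{G}_{(k-1)M+1}$-measurable, and the event that step $k$ is an error belongs to $\mathcal{G}_{kM}$. We claim that
\begin{equation}\label{error}
\mathbf{P}(\mbox{step $k$ is an error}\mid\mathcal{G}_{(k-1)M})\le\varepsilon:=(1-p)^{M-1}.
\end{equation}

No error is possible when $i_k^*=0$. Let $Q=I(a)\times H$ be a cell of level $j$, with $(k-1)M<j<kM$, on which $i_k^*=i\ge1$. Since $i_k\le i$ on $Q\cap K_+$, the digits of $a$ in block $k$ lie in $A_i$. Let $a'$ be $a$ followed by one digit of $A_i\setminus A_{i-1}$. Continuing $a'$ by digits of $A_0$ gives block $k$ the type $i$, which is allowed. Moreover, by (\ref{full}) and the definition of $i_k^*$,
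$$
b(a')=b_{k-1}-i\ell_{k-1}/2\ge\sup H.
$$
So $Q$ contains a cell of level $j+1$ over $I(a')$. By (\ref{child}), conditionally on $Q$, digit $j+1$ lies in $A_i\setminus A_{i-1}$ with probability at least $p$. An error at step $k$ requires this to fail for all $M-1$ values of $j$. This proves (\ref{error}).

By (\ref{error}), any $l$ prescribed steps are all errors with probability at most $\varepsilon^l$. Summing over subsets of $\{1,\dots,k\}$, we get $\mathbf{P}(e_k>k/4)\le2^k\varepsilon^{k/4}$. By Lemma \ref{search}, a point of $K_+$ with $e_k\le k/4$ for all $k$ lies on $\Gamma$. Therefore
\begin{equation}\label{tips}
\omega(K\setminus\Gamma)\le\eta\,\omega(K),\qquad \eta:=\sum_{k\ge1}(2\varepsilon^{1/4})^k.
\end{equation}
Neither $p$ nor the constant $c_1$ of Lemma \ref{thick} depends on $M$. We now fix $M$ so large that
\begin{equation}\label{M}
\eta+\eta/c_1<1.
\end{equation}

\subsection{Non-uniqueness in a H\"older domain}

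We thicken the teeth of the comb into cusps. Define
$$
f(y)=\max_{y'\in S}\big(F(y')-50|y-y'|^\gamma\big),\qquad y\in\R^n.
$$
Then $f$ is $\gamma$-H\"older continuous, $f\le1$, and $f=F$ on $S$ by (\ref{Holder}). If $f(y)\ge0$, then ${\rm dist}(y,S)\le1/50$. Put
$$
K^*=\{(y,h):0\le h\le f(y)\},\qquad W=(-2,3)^n\times(0,2),
$$
and
$$
D=W\setminus K^*=\{(y,h):y\in(-2,3)^n,\ f^+(y)<h<2\}.
$$
The set $K^*$ is compact and contains $K$, and $D$ is a bounded domain.

\medskip
\noindent (1)\ \ We check that $D$ is of class $C^\gamma\cap H^s$. Near each boundary point, $D$ coincides either with the box $W$ or with the region above the graph of $f^+$. A box is a Lipschitz domain, and $f^+$ is a compactly supported function in $C^\gamma$. So we only need $f^+\in H^s(\R^n)$.

Let $\varrho(y)={\rm dist}(y,S)$ and $0<|\xi|\le1$. The difference $f^+(y+\xi)-f^+(y)$ vanishes unless $\varrho(y)\le2$. If $|\xi|\le\varrho(y)/2$, the mean value theorem bounds it by $50\gamma(\varrho(y)/2)^{\gamma-1}|\xi|$. Hence
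$$
|f^+(y+\xi)-f^+(y)|\le C\min\{1,|\xi|/\varrho(y)\}\,1_{\{\varrho(y)\le2\}}.
$$
For every $j$, the set $S$ is covered by at most $N^{j(n-\beta)}$ cubes of side $N^{-j}$. Thus $|\{\varrho\le r\}|\le Cr^\beta$ for $0<r\le4$. Summing over dyadic ranges of $\varrho$ and using $\beta<2$, we obtain
$$
\|f^+(\cdot+\xi)-f^+\|_{L^2}^2\le C|\xi|^\beta.
$$
Since $\beta>2s$, this is integrable against $|\xi|^{-n-2s}d\xi$ on $\{|\xi|\le1\}$. Therefore $f^+\in H^s$.

\medskip
\noindent (2)\ \ We show that the process rarely hits $K^*$ before $K$. Let $x=(y,h)\in K^*\setminus K$ lie outside the polar set $S\times\{0\}$. Then $y\notin S$. Choose $y'\in S$ such that
$$
h\le F(y')-50|y-y'|^\gamma,
$$
and put $z=(y',h)$ and $r=8|y-y'|$. Since $0\le h<F(y')\le1$, we have $z\in K$ and $0<r\le1$. For every $(y'',h'')\in K\cap B(z,r)$, (\ref{Holder}) gives
$$
F(y'')-h''\ge50|y-y'|^\gamma-4r^\gamma-r\ge10|y-y'|^\gamma>0.
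$$
So $K\cap B(z,r)\subset K\setminus\Gamma$. As $|x-z|=r/8$, Lemma \ref{thick} (1) yields $\omega_K^x(K\setminus\Gamma)\ge c_1$.

Write $T=T_{K^*}$, so that $0<T\le T_K$ under $P_{x_0}$. By the strong Markov property and (\ref{tips}),
$$
c_1P_{x_0}(X_T\in K^*\setminus K)\le\omega(K\setminus\Gamma)\le\eta\,\omega(K).
$$
Together with (\ref{M}), this gives
$$
P_{x_0}(X_T\in\Gamma\cap K_+)\ge\omega(\Gamma\cap K_+)-P_{x_0}(X_T\in K^*\setminus K)\ge\Big(1-\eta-\frac\eta{c_1}\Big)\omega(K)>0.
$$

\noindent (3)\ \ The set $\Gamma\cap K_+$ is a Lebesgue null subset of $\partial D\cap W$. By (\ref{IW}), on the event $\{X_T\in\Gamma\cap K_+\}$ the path is almost surely continuous at time $T$. Since $W$ is open, there is then a rational $q\in(0,T)$ such that the path stays in $W\setminus K^*=D$ during $[q,T)$. By the Markov property at rational times, there is $x\in D$ with
$$
P_x(X_\tau\in\partial D)\ge P_x(X_\tau\in\Gamma\cap K_+)>0.
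$$
Part (2) of the theorem now follows from Lemma \ref{uniq}.\eop

\end{document}
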